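\documentclass[12pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\textbf{\textup{#1}}}
\newcommand{\Cat}{\cat{Cat}}
\newcommand{\Glo}{\cat{Glo}}
\newcommand{\nerve}{\mathrm{N}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathbb B}
\newcommand{\OO}{\mathbf O}
\newcommand{\PP}{\mathbf P}
\newcommand{\MM}{\mathbf M}
\newcommand{\Bgl}{B_{\mathrm{gl}}}
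\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\diag}{diag}
\let\phi=\varphi

\title{\bf CATEGORICAL MODELS OF\\ $\bm G$-GLOBAL HOMOTOPY THEORY\\ FOR LIE GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract.} We show that, for every discrete group $G$, ordinary small categories with $G$-action model unstable $G$-global homotopy theory with respect to \emph{all compact Lie groups}. This extends theorems of Schwede and Lenz for finite groups, and it is new already for $G=1$. For an arbitrary Lie group $G$, categories with an action of an explicit discrete monoid model both $G$-global and proper $G$-equivariant homotopy theory. More generally, all $\Delta$-generated topological groups may be used as isotropy groups, while a profinite example shows that arbitrary topological groups may not.
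\end{quote}

\section*{Introduction}
By theorems of Quillen \cite[VI.3]{illusie} and Thomason \cite{thomason}, small categories have the same homotopy theory as spaces. Precisely, the functors whose nerves are weak homotopy equivalences belong to a model structure on $\Cat$ that is Quillen equivalent to simplicial sets.

This comparison has several equivariant refinements. Bohmann, Mazur, Osorno, Ozornova, Ponto, and Yarnall \cite{bmoopy} modelled $G$-spaces by $G$-categories when $G$ is discrete. Schwede \cite{schwede-cat} showed that $\Cat$ models global homotopy theory with respect to finite groups if one tests weak equivalences on $\Fun(BH,-)$ for all finite groups $H$. Lenz \cite{lenz} then proved that $G\text{-}\Cat$ models $G$-global homotopy theory, for every discrete group $G$ and again with respect to finite groups. His weak equivalences are tested on the categories $\Fun(EH,\phi^*C)^H$ for all homomorphisms $\phi\colon H\to G$ with finite source.

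Global homotopy theory in the sense of \cite{gh,schwede-book}, however, is indexed on all compact Lie groups, and so is its $G$-global version \cite{barrero,brink-lenz}. Many applications need the groups $\mathrm U(n)$; see the introduction of \cite{brink-lenz}. The restriction to finite groups may seem unavoidable in a categorical model, since a category has no topology. The one-object category of a compact Lie group has the wrong nerve, and functors out of it need not be continuous. In this paper we nevertheless remove the restriction, and at the same time we allow $G$ to be any Lie group. Write $\Glo$ for the global orbit category of all compact Lie groups and $\Bgl G$ for the global classifying space of $G$.

\begin{thm*}
Let $G$ be a Lie group. There are a discrete monoid $M_G$, equal to $G$ if $G$ is discrete, and small $M_G$-categories $T_\phi$, one for each continuous homomorphism $\phi\colon K\to G$ from a compact Lie group, with the following properties.
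\begin{enumerate}
\item The maps $f$ in $M_G\text{-}\Cat$ such that $\Fun^{M_G}(T_\phi,f)$ is a weak homotopy equivalence for all $\phi$ are the weak equivalences of a proper combinatorial model structure.
\item This model category presents the $\infty$-category $\PSh(\Glo_{/\Bgl G})$ of $G$-global spaces.
\item If $G$ is discrete and $K$ is finite, then $\Fun^G(T_\phi,C)$ is naturally homotopy equivalent to $\Fun(EK,\phi^*C)^K$.
\end{enumerate}
\end{thm*}

By (3), discarding the groups of positive dimension gives back the weak equivalences of \cite{schwede-cat} and \cite{lenz}. If we instead keep only the inclusions of compact subgroups, we obtain a model of proper $G$-equivariant homotopy theory for every Lie group $G$.

The main point is already visible for $G=1$. We attach to each Lie group $K$ an ordinary category $\BB K$, consisting of trivial principal $K$-bundles over certain cubes, and we prove that
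\begin{equation}\tag{$*$}\label{eq:intro}
\nerve\Fun(\BB K,\BB L)\simeq\Hom(K,L)_{hL},
\end{equation}
compatibly with composition. On the left we allow \emph{all} functors, while the right hand side is the homotopy orbit space of the space of \emph{continuous} homomorphisms. For example, the category of endofunctors of $\BB\mathrm U(1)$ has the homotopy type of $\mathbb Z\times\mathbb CP^\infty$. Formulas like \eqref{eq:intro} are known for mapping stacks, where functors are required to lie over a site; see \cite{ccl}. We construct a category of cubes for which this requirement makes no difference up to homotopy.

Neither compactness nor smoothness enters this argument. Theorem~\ref{thm:main} applies to every topological group $G$ and every set of $\Delta$-generated groups over $G$. The hypothesis on the latter groups cannot be dropped: as long as finite groups have their usual test categories, there is no test category at all for the profinite group $(\mathbb Z/2)^{\mathbb N}$ (Proposition~\ref{prop:profinite}).

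The model categorical part of the proof adapts the methods of \cite{schwede-cat,lenz}. The use of an interval in Lemma~\ref{lemma:zigzag} is familiar from Grothendieck's theory of test categories \cite{maltsiniotis}. Our automatic continuity statement, Proposition~\ref{prop:continuity}, is similar in spirit to the theorem of Epstein and Thurston on natural bundles \cite{epstein-thurston}, which we do not use.

\subsection*{Organization}
Section~\ref{sec:prelim} describes the relevant orbit categories and collects the facts we need about Thomason's model structure. In Section~\ref{sec:model} we produce model structures on categories with a monoid action from families of test objects. Section~\ref{sec:cubes} introduces our category of cubes and analyzes its endofunctors. In Section~\ref{sec:main} we define the test objects $T_\phi$, compute the functor categories between them, and deduce the results above.

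\section{Preliminaries}\label{sec:prelim}
\subsection{$G$-global homotopy theory}
Discrete groups of any cardinality count as Lie groups. Whenever we speak of the set of compact Lie groups, we choose one from each isomorphism class.

\begin{constr}\label{constr:H}
Let $\Gamma$ be a topological monoid and $S$ a space. We define a strict $2$-category $\HH_\Gamma(S)$ whose objects are the continuous homomorphisms $\phi\colon K\to\Gamma$ from topological groups. A $1$-cell from $\phi$ to $\psi\colon L\to\Gamma$ is a pair of continuous maps $\alpha\colon S\times K\to L$ and $m\colon S\to\Gamma$ such that each $\alpha_s=\alpha(s,-)$ is a homomorphism and
\begin{equation}\label{eq:one-cell}
m(s)\,\psi(\alpha_s(k))=\phi(k)\,m(s)\qquad\text{for all }s\in S,\ k\in K.
\end{equation}
A $2$-cell $(\alpha,m)\Rightarrow(\alpha',m')$ is a continuous map $l\colon S\to L$ with
\begin{equation}\label{eq:two-cell}
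\alpha'_s=l(s)\,\alpha_s\,l(s)^{-1}\qquad\text{and}\qquad m'(s)\,\psi(l(s))=m(s).
\end{equation}
All compositions are pointwise in $S$. We set $(\beta,n)\circ(\alpha,m)=(\beta\alpha,mn)$, and vertical composition is multiplication. The horizontal composite of $2$-cells $l$ and $l'$ with sources $(\alpha,m)$ and $(\beta,n)$ is $l'\cdot\beta(l)$. The $2$-category $\HH_\Gamma(S)$ is contravariantly functorial in $S$.
\end{constr}

\begin{defi}
Let $G$ be a topological group and $\F$ a set of continuous homomorphisms from topological groups to $G$. We write $\Glo_\F$ for the simplicial category with object set $\F$ and mapping spaces $\diag\nerve\big(\HH_G(\Delta^\bullet)(\phi,\psi)\big)$, where $\Delta^\bullet$ denotes the topological simplices.
\end{defi}

If $K$ is locally compact Hausdorff, this mapping space is the bar construction model, formed on singular complexes, of the homotopy orbit space $X(\phi,\psi)_{hL}$. Here
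\[
X(\phi,\psi)=\{(\alpha,g)\in\Hom(K,L)\times G:\psi\alpha=g^{-1}\phi g\},
\]
and $\Hom(K,L)$ has the compact-open topology. For $G=1$ and the set of compact Lie groups we thus obtain the \emph{global orbit category} $\Glo$ of \cite[Section~4]{gh}. Presheaves on it are equivalent to Schwede's global spaces \cite{koerschgen,schwede-orbi}.

A Lie group $G$ defines a presheaf $\Bgl G=\Hom(-,G)_{hG}$ on $\Glo$, and by the $\infty$-category of \emph{$G$-global spaces} we mean $\PSh(\Glo_{/\Bgl G})$. For compact $G$ this is the $\infty$-category presented by orthogonal $G$-spaces with the $G$-global equivalences of \cite{barrero}; see \cite[Theorem~A]{brink-lenz}. The following identifications are standard, and we include a proof for our particular model.

\begin{prop}\label{prop:orbit}
Let $G$ be a Lie group.
\begin{enumerate}
\item If $\F$ consists of all continuous homomorphisms from compact Lie groups to $G$, then $\Glo_\F\simeq\Glo_{/\Bgl G}$ as $\infty$-categories.
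\item If $\F$ consists of the inclusions of some set of closed subgroups, then $\Glo_\F$ is equivalent to the topological category of the corresponding orbits $G/K$ and $G$-maps.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\mathbf C=\Glo_{\F\cup\{\id_G\}}$, and let $\mathbf D$ be obtained from $\Glo$ by allowing $G$ as a further object. The object $\id_G$ is terminal in $\mathbf C$, because every groupoid $\HH_G(S)(\phi,\id_G)$ is contractible. The forgetful functor $\mathbf C\to\mathbf D$ therefore lifts to the slice $\mathbf D_{/G}$, and the lift restricts to an essentially surjective functor $\Glo_\F\to\Glo_{/\Bgl G}$. It is fully faithful if the squares
\[
\begin{tikzcd}
X(\phi,\psi)_{hL}\arrow[r]\arrow[d] & X(\phi,\id_G)_{hG}\arrow[d]\\
\Hom(K,L)_{hL}\arrow[r,"\psi_*"'] & \Hom(K,G)_{hG}
\end{tikzcd}
\]
are homotopy cartesian. The vertical homotopy fibers can be computed before taking homotopy orbits, and at that stage the square is a strict pullback of the map $o\colon G\to\Hom(K,G)$, $g\mapsto g^{-1}\phi g$. So it suffices to show that $o$ is a Serre fibration.

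We use the theorem of Montgomery and Zippin \cite{mz}, \cite[Section~5.3]{mz-book}: given a compact subgroup $H$ of a Lie group and a neighborhood $U$ of $1$, every compact subgroup in a sufficiently small neighborhood of $H$ is conjugated into $H$ by an element of $U$. Apply this to the graph of $\phi$ in $K\times G$. For $\phi'$ close to $\phi$ we find $(k,g)$ close to $1$ with $g\phi'(x)g^{-1}=\phi(kxk^{-1})$ for all $x$, that is, $\phi'=o(\phi(k)^{-1}g)$. As this holds for every $\phi$, all orbit maps are open. Hence the orbits are open and closed, and $o$ is the projection of $G$ to its quotient by the centralizer of $\phi$, followed by the inclusion of an open and closed subspace. This is a Serre fibration.

(2) Here $\alpha$ is determined by $m$, and the continuous maps $\Delta^n\to L$ act freely on the $1$-cells. Since $G\to G/L$ is a principal bundle, the quotient is the set of singular $n$-simplices of $(G/L)^K$. Thus $m\mapsto(xK\mapsto xmL)$ defines the required equivalence.
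\end{proof}

\subsection{The Thomason model structure}
A functor is a \emph{weak homotopy equivalence} if its nerve is one. It is a \emph{homotopy equivalence} if it has an inverse up to zig-zags of natural transformations. We write $\h$ for the left adjoint of $\nerve$, and $e\colon\id\Rightarrow\Ex$ for Kan's natural weak equivalence \cite{kan}.

An inclusion of posets $P\subset P'$ is a \emph{Dwyer map} if $P$ is downward closed and its inclusion into its upward closure $Z$ has a right adjoint $r\colon Z\to P$. For every category $X$, the functor $X\times P\to X\times P'$ is then a Dwyer map in the sense of \cite{thomason}.

\begin{thm}[Thomason \cite{thomason}, see also \cite{cisinski}]\label{thm:thomason}
There is a proper model structure on $\Cat$ whose weak equivalences and fibrations are created by $\Ex^2\nerve$, and $\h\Sd^2\dashv\Ex^2\nerve$ is a Quillen equivalence to simplicial sets. The maps $\h\Sd^2(\partial\Delta^n\hookrightarrow\Delta^n)$ and $\h\Sd^2(\Lambda^n_k\hookrightarrow\Delta^n)$ are generating cofibrations and generating acyclic cofibrations, and they are Dwyer maps of posets. The nerve sends pushouts along Dwyer maps to homotopy pushouts.
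\end{thm}

\begin{constr}\label{constr:pushout}
Let $P\subset P'$ be a Dwyer map of posets, put $V=P'\setminus P$, and let $k\colon X\times P\to C$ be a functor. By \cite[Construction~1.2]{schwede-cat}, the pushout $D=C\amalg_{X\times P}(X\times P')$ has the following description. It contains $C$ and $X\times V$ as disjoint full subcategories, which together contain all objects. There are no morphisms from $X\times V$ to $C$, and
\[
D(c,(x,v))=\begin{cases}C(c,k(x,rv))&\text{if }v\in Z,\\ \varnothing&\text{otherwise.}\end{cases}
\]
Composites involving these mixed morphisms are formed in $C$, after applying $k\circ(X\times r)$ to morphisms of $X\times(V\cap Z)$. The description is natural in $(X,C,k)$.
\end{constr}

\section{Model structures from test objects}\label{sec:model}
Fix a discrete monoid $M$. For small $M$-categories $T$ and $C$, let $\Fun^M(T,C)$ be the category of equivariant functors and equivariant natural transformations. Posets always carry the trivial action.

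\begin{defi}
An $M$-category $T$ is \emph{indecomposable} if it is non-empty and every equivariant functor from $T$ to a poset is constant.
\end{defi}

For $M=1$ these are the non-empty strongly connected categories of \cite{schwede-cat}. If $T$ is indecomposable, then $\Fun^M(T,X\times P)=\Fun^M(T,X)\times P$ for every $M$-category $X$ and every poset $P$. We call a pushout in $M\text{-}\Cat$ of a map $X\times(P\subset P')$, with $P\subset P'$ a Dwyer map of posets, a \emph{cell attachment}.

\begin{lemma}\label{lemma:cells}
If $T$ is indecomposable, then $R=\Fun^M(T,-)$ preserves the pushout squares defining cell attachments, and it preserves transfinite compositions of cell attachments. In particular, $\nerve R$ sends these squares to homotopy pushouts.
\end{lemma}
\begin{proof}
We follow the proof of \cite[Theorem~1.5]{schwede-cat}. Colimits in $M\text{-}\Cat$ are formed in $\Cat$, so by naturality Construction~\ref{constr:pushout} describes the pushout $D$ together with its action. The functor $D\to\{0<1\}$ sending $C$ to $0$ and $X\times V$ to $1$ is equivariant. Hence an equivariant functor $T\to D$ lands either in $C$ or in $X\times V$. Thus $RC$ and $R(X\times V)=RX\times V$ are disjoint full subcategories of $RD$ containing all objects, and there are no morphisms from the second to the first. A morphism from $f\in RC$ to $(f',v)\in RX\times V$ can only exist if $v\in Z$. In that case it is the same as an equivariant natural transformation $f\Rightarrow k(f'(-),rv)$. Composition is inherited from $D$, so $RD$ is exactly the category obtained by applying Construction~\ref{constr:pushout} to $Rk\colon RX\times P\to RC$.

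Now let $(C_\beta)_{\beta<\lambda}$ be a transfinite sequence of cell attachments with colimit $C$. Each $C_\beta$ is a full subcategory of $C$ that receives no morphisms from outside, and both $C_\beta$ and its complement are invariant. Sending an object to the first stage containing it is therefore an equivariant functor from $C$ to the poset $\lambda$. So every equivariant functor $T\to C$ lands in some $C_\beta$, and $RC=\bigcup_\beta RC_\beta$.
\end{proof}

Given a set-indexed family $\mathcal T$ of $M$-categories, let $\OO_{\mathcal T}$ be the $2$-category with these objects and with morphism categories $\Fun^M(T,T')$. Taking nerves yields a simplicial category $\nerve\OO_{\mathcal T}$. The next theorem is an equivariant version of the results of \cite[Sections~1--2]{schwede-cat}, and its proof uses the cell induction of \cite[Proposition~2.2]{lenz}. We cannot simply quote that proposition, since it has a hypothesis on all filtered colimits and our test objects will be infinite.

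\begin{thm}\label{thm:model}
Let $\mathcal T$ be a family of indecomposable $M$-categories. There is a model structure on $M\text{-}\Cat$ in which $f$ is a weak equivalence or fibration if and only if $\Fun^M(T,f)$ is one in the Thomason model structure for every $T\in\mathcal T$. It is proper and combinatorial, with generating cofibrations and generating acyclic cofibrations
\[
T\times\h\Sd^2(\partial\Delta^n\hookrightarrow\Delta^n)\qquad\text{and}\qquad T\times\h\Sd^2(\Lambda^n_k\hookrightarrow\Delta^n)\qquad(T\in\mathcal T).
\]
Moreover, there is a right Quillen equivalence from $M\text{-}\Cat$ to simplicial presheaves on $\nerve\OO_{\mathcal T}$ with the projective model structure, and it is naturally weakly equivalent to $C\mapsto\nerve\Fun^M(-,C)$.
\end{thm}
\begin{proof}
The functor $\Fun^M(T,-)\colon M\text{-}\Cat\to\Cat$ is right adjoint to $T\times-$, and $M\text{-}\Cat$ is locally presentable. By the transfer theorem \cite[Theorem~11.3.2]{hirschhorn}, the model structure exists with the stated generators if relative cell complexes built from the proposed generating acyclic cofibrations are weak equivalences. Each of these generators is a weak equivalence, because $\Fun^M(T',T\times P)=\Fun^M(T',T)\times P$. By Lemma~\ref{lemma:cells}, so are their pushouts and the transfinite compositions of these.

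Right properness is inherited from $\Cat$. By Lemma~\ref{lemma:cells} and the gluing lemma for simplicial sets, weak equivalences are stable under pushout along a cell attachment. By transfinite induction the same holds for relative cell complexes, and hence for their retracts. This proves left properness.

Put $U(C)=\Ex^2\nerve\Fun^M(-,C)$. As $\Ex^2$ preserves products, this is a simplicial presheaf on $\nerve\OO_{\mathcal T}$, where the mapping spaces act through $e^2\colon\id\Rightarrow\Ex^2$. The map $e^2\colon\nerve\Fun^M(-,C)\to U(C)$ is a weak equivalence of presheaves. The functor $U$ is accessible and preserves limits, so it has a left adjoint $\Lambda$. It creates weak equivalences and fibrations. It therefore remains to show that the unit $Y\to U\Lambda Y$ is a weak equivalence for every cell complex $Y$.

Let $y(T)$ be the presheaf represented by $T$, and let $S$ be $\partial\Delta^n$ or $\Delta^n$. By adjunction, $\Lambda(y(T)\times S)=T\times\h\Sd^2S$. Since $\h\Sd^2S$ is a poset, the unit at $y(T)\times S$ is a map
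\[
y(T)\times S\longrightarrow U(T)\times\Ex^2\nerve\h\Sd^2S.
\]
It is the product of $e^2$ with the unit of Thomason's adjunction, as the two maps agree on $\{\id_T\}\times S$. So it is a weak equivalence. The unit at the empty presheaf is an isomorphism. By Lemma~\ref{lemma:cells}, $U\Lambda$ takes pushouts along generating cofibrations to objectwise homotopy pushouts, and it preserves transfinite compositions of such pushouts. The claim follows by induction over the cells of $Y$.
\end{proof}

\section{A rigid category of cubes}\label{sec:cubes}
We now construct the category over which our bundles will live. It has no non-trivial automorphisms, and its endofunctors are automatically continuous.

\subsection{Metric cubes}
Let $I=[0,1]$. We write $|\cdot|$ for the Euclidean norm and $\prec$ for the strict lexicographic order on $I^n$. We identify $I^k\times I^n$ with $I^{k+n}$ by concatenation.

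\begin{defi}\label{defi:A}
An object $A$ of the small category $\A$ is a cube $I^n$, $n\ge0$, together with a metric $d_A$ inducing the usual topology. A morphism $f\colon A\to A'$ is a map of cubes such that for all $x\prec y$
\begin{enumerate}
\item $d_{A'}(fx,fy)\le d_A(x,y)$, and
\item if equality holds in (1), then $fx\prec fy$.
\end{enumerate}
\end{defi}

Morphisms are closed under composition, since equality for a composite forces equality for both factors. They are continuous, and every constant map is a morphism. The $0$-cube $*$ is terminal, and we identify points $a\in A$ with morphisms $a\colon *\to A$.

\begin{rk}\label{rk:enlarge}
Adding a continuous pseudometric to $d_A$ gives another object of $\A$. Suppose that $f\colon A\to A'$ is a morphism and is non-expanding for continuous pseudometrics $\rho$ on $A$ and $\rho'$ on $A'$. Then $f$ is also a morphism for the metrics $d_A+\rho$ and $d_{A'}+\rho'$. Indeed, equality for the sums forces equality for the first summands.
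\end{rk}

\begin{lemma}\label{lemma:rigid}
Every automorphism in $\A$ is an identity.
\end{lemma}
\begin{proof}
An automorphism $f$ of $A$ is an isometry, so both $f$ and $f^{-1}$ preserve $\prec$. Suppose $fx\ne x$. Replacing $f$ by $f^{-1}$ if necessary, we have $x\prec fx\prec f^2x\prec\cdots$. The first coordinate that is not constant along this sequence is weakly increasing. Hence $f^jx$ stays outside some neighborhood of $x$ for all large $j$. On the other hand, there is a convergent subsequence $(f^{j_\nu}x)_\nu$ with $j_{\nu+1}-j_\nu\to\infty$, and then
\[
d_A(x,f^{j_{\nu+1}-j_\nu}x)=d_A(f^{j_\nu}x,f^{j_{\nu+1}}x)\longrightarrow0.
\]
This is a contradiction.
\end{proof}

\subsection{Automatic continuity}
Let $F\colon\A\to\A$ be an arbitrary functor. Every point $a\in A$ yields a morphism $F(a)\colon F(*)\to F(A)$, so we can define a pseudometric on $A$ by
\[
\delta_A(a,b)=\max_{v\in F(*)}d_{F(A)}\big(F(a)v,F(b)v\big).
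\]

\begin{prop}\label{prop:continuity}
Every morphism of $\A$ is non-expanding for the pseudometrics $\delta$, and each $\delta_A$ is continuous.
\end{prop}
\begin{proof}
The first claim holds because $F(fa)=F(f)F(a)$ and $F(f)$ is non-expanding.

For the second, fix $A$ and put $\mu(t)=\max\{d_A(x,y):|x-y|\le t\}$. The function $\mu$ is monotone. It is subadditive because cubes are convex, and $\mu(t)\to0$ as $t\to0$ by uniform continuity. Therefore
\[
d_B(s,t)=|s-t|+\mu(|s-t|)
\]
defines an object $B$ of $\A$ with underlying cube $I$. Every path $I\to A$ that is non-expanding for the Euclidean metrics strictly decreases distances as a map $B\to A$, so it is a morphism.

Let $\varepsilon>0$. By the Arzel\`a--Ascoli theorem, the non-expanding maps $F(*)\to F(B)$ form a compact set for the uniform metric. Since $I$ is infinite, there are $s<t$ in $I$ with $\delta_B(s,t)<\varepsilon$. Now let $a,b\in A$ satisfy $|a-b|\le t-s$. The path that equals $a$ on $[0,s]$, equals $b$ on $[t,1]$, and is affine in between is a morphism $B\to A$. The first claim thus gives $\delta_A(a,b)\le\delta_B(s,t)<\varepsilon$. By the triangle inequality, $\delta_A$ is continuous.
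\end{proof}

\subsection{Standard endofunctors}
\begin{defi}
A functor $E\colon\A\to\A$ is \emph{standard} if there is a cube $S_E$ such that $E(A)$ has underlying cube $S_E\times A$ for every object $A$, and $E(f)=\id\times f$ for every morphism $f$. We write $\E\subset\Fun(\A,\A)$ for the full subcategory of standard functors.
\end{defi}

The identity is standard, and so is a composite of standard functors, with $S_{E'E}=S_{E'}\times S_E$. For $B\in\A$, let $B\otimes A$ be the cube $B\times A$ with the sum metric. Then $B\otimes-$ is a standard functor, and each point of $B$ defines a natural transformation $\id\Rightarrow B\otimes-$.

If $E$ is standard and $\tau\colon E\Rightarrow F$ is a natural transformation, then naturality with respect to points gives
\begin{equation}\label{eq:determined}
\tau_A(s,a)=F(a)(\tau_*s).
\end{equation}
In particular, $\tau_A=\tau_*\times\id_A$ if $F$ is standard as well.

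\begin{thm}\label{thm:coinitial}
For every functor $F\colon\A\to\A$, the comma category $\E/F$ is contractible. In particular, $\E$ is contractible.
\end{thm}
\begin{proof}
Let $\delta$ be as above and put $\rho_A=d_A+\delta_A$. Let $E_F(A)$ be the cube $F(*)\times A$ with the metric $d_{F(*)}(v,w)+\rho_A(a,b)$. By Proposition~\ref{prop:continuity} and Remark~\ref{rk:enlarge}, $E_F$ is a standard functor. Define $\epsilon_A\colon E_F(A)\to F(A)$ by $\epsilon_A(v,a)=F(a)v$. Then
\[
d_{F(A)}\big(F(a)v,F(b)w\big)\le d_{F(*)}(v,w)+\delta_A(a,b).
\]
Hence $\epsilon_A$ strictly decreases the distance between $(v,a)$ and $(w,b)$ if $a\ne b$. For $a=b$, the conditions of Definition~\ref{defi:A} hold because $F(a)$ is a morphism. So $\epsilon_A$ is a morphism. It is natural in $A$, and thus $(E_F,\epsilon)$ is an object of $\E/F$.

For a standard functor $E$, let $E^+(A)$ be the cube $S_E\times A$ with the metric
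\[
d_{E(A)}\big((s,a),(t,b)\big)+\rho_A(a,b).
\]
By Remark~\ref{rk:enlarge}, $E^+$ is a standard functor, and every transformation $E_1\Rightarrow E_2$ in $\E$ is also a transformation $E_1^+\Rightarrow E_2^+$. The identity maps of the cubes define $\iota\colon E^+\Rightarrow E$.

Given $\tau\colon E\Rightarrow F$, we claim that $\tau_*\times\id\colon E^+(A)\to E_F(A)$ is a morphism. The map $E(A)\to E(*)$ induced by $A\to*$ is the projection, so
\[
d_{F(*)}(\tau_*s,\tau_*t)\le d_{E(*)}(s,t)\le d_{E(A)}\big((s,a),(t,b)\big).
\]
Adding $\rho_A(a,b)$ shows that our map is non-expanding. Suppose that equality holds and that $(s,a)\prec(t,b)$. If $s\prec t$, then $\tau_*s\prec\tau_*t$ because $\tau_*$ is a morphism. Otherwise $s=t$ and $a\prec b$. In both cases $(\tau_*s,a)\prec(\tau_*t,b)$, which proves the claim.

By \eqref{eq:determined} we have $\epsilon\circ(\tau_*\times\id)=\tau\circ\iota$. So we obtain morphisms
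\[
(E,\tau)\longleftarrow(E^+,\tau\iota)\longrightarrow(E_F,\epsilon)
\]
in $\E/F$, and they are natural in $(E,\tau)$. They connect the identity of $\E/F$ to a constant functor. For the last statement, take $F$ constant at $*$.
\end{proof}

\section{Categories as models of $G$-global homotopy types}\label{sec:main}
Fix a topological group $G$.

\subsection{The test objects}
\begin{constr}
For a topological group $K$, let $\BB K$ be the following small category. Its objects are those of $\A$. A morphism $A\to A'$ is a pair $(f,g)$ consisting of a morphism $f\colon A\to A'$ in $\A$ and a continuous map $g\colon A\to K$. Composition is given by
\[
(f',g')\circ(f,g)=\big(f'f,\ (g'\circ f)\cdot g\big).
\]
The forgetful functor $p\colon\BB K\to\A$ is a fibration in groupoids. If $K$ is discrete, then $\BB K=\A\times BK$.
\end{constr}

\begin{constr}\label{constr:T}
We define a topological monoid $\MM$ containing $G$, and we let $M_G$ be its underlying discrete monoid. For every continuous homomorphism $\phi\colon K\to G$ we also define a functor $\hat\phi\colon\BB K\to BM_G$.

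If $G$ is discrete, put $\MM=G$ and let $\hat\phi(f,g)$ be the value of the constant map $\phi g$.

Otherwise, let $Q=I^{\mathbb N}$ be the Hilbert cube. Let $\MM$ be the space of pairs of continuous maps $(u\colon Q\to Q,\ g\colon Q\to G)$, with the compact-open topology and the product $(u',g')(u,g)=(u'u,(g'\circ u)\cdot g)$. We identify $G$ with the subgroup of pairs $(\id,\text{constant})$. Concatenation identifies $A\times Q$ with $Q$ for every cube $A$, and we put
\[
\hat\phi(f,g)=\big(f\times\id_Q,\ (a,q)\mapsto\phi(g(a))\big).
\]

In both cases, let $T_\phi$ be the comma category of $\hat\phi$ over the unique object of $BM_G$. Its objects are the pairs $(A,m)$ with $A\in\A$ and $m\in M_G$. A morphism $(A,m)\to(A',m')$ is a morphism $x\colon A\to A'$ of $\BB K$ with $m'\hat\phi(x)=m$. The monoid $M_G$ acts by left multiplication on the second entries. For an $M_G$-category $C$ we write
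\[
C^{\langle\phi\rangle}=\Fun^{M_G}(T_\phi,C).
\]
For $G=1$ this is just $\Fun(\BB K,C)$.
\end{constr}

Recall that a space is \emph{$\Delta$-generated} if a map out of it is continuous whenever its composites with all paths are continuous. Lie groups are $\Delta$-generated, and so are all first countable, locally path connected groups.

\begin{thm}\label{thm:main}
Let $\F$ be a set of continuous homomorphisms from $\Delta$-generated topological groups to $G$. There is a model structure on $M_G\text{-}\Cat$ in which $f$ is a weak equivalence or fibration if and only if $f^{\langle\phi\rangle}$ is one in the Thomason model structure for every $\phi\in\F$. It is proper and combinatorial, with generating cofibrations and generating acyclic cofibrations
\[
T_\phi\times\h\Sd^2(\partial\Delta^n\hookrightarrow\Delta^n)\qquad\text{and}\qquad T_\phi\times\h\Sd^2(\Lambda^n_k\hookrightarrow\Delta^n)\qquad(\phi\in\F).
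\]
It is connected by a zig-zag of Quillen equivalences to the projective model structure on simplicial presheaves on $\Glo_\F$. The presheaf corresponding to $C$ has the value $\nerve(C^{\langle\phi\rangle})$ at $\phi$, up to weak equivalence.
\end{thm}

We call this the \emph{$\F$-model structure}. The proof occupies the next subsection.

\subsection{Functors between test objects}
Let $\OO$ be the $2$-category with object set $\F$ and $\OO(\phi,\psi)=\Fun^{M_G}(T_\phi,T_\psi)$. Throughout, $\phi\colon K\to G$ and $\psi\colon L\to G$ are elements of $\F$.

The $M_G$-set of objects of $T_\phi$ is free on the objects $(A,1)$, and its $M_G$-set of morphisms is free on the morphisms $x\colon(A,\hat\phi(x))\to(A',1)$. This gives the following description of $\OO(\phi,\psi)$. Its objects are the pairs
\[
\big(\Phi\colon\BB K\to\BB L,\ \ \tau\colon\hat\psi\Phi\Rightarrow\hat\phi\big),
\]
where $(\Phi,\tau)$ stands for the equivariant functor $(A,m)\mapsto(\Phi A,m\tau_A)$. A morphism $(\Phi,\tau)\to(\Phi',\tau')$ is a transformation $\theta\colon\Phi\Rightarrow\Phi'$ with $\tau'\circ\hat\psi\theta=\tau$. Composition in $\OO$ is given by $(\Phi',\tau')\circ(\Phi,\tau)=(\Phi'\Phi,\tau\circ\tau'\Phi)$ and by horizontal composition of the transformations $\theta$.

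\begin{lemma}\label{lemma:restrict}
For every $(\Phi,\tau)\in\OO(\phi,\psi)$ there is a unique functor $F\colon\A\to\A$ with $p\Phi=Fp$. The inclusion into $\OO(\phi,\psi)$ of the full subcategory $\OO(\phi,\psi)_\E$ where $F$ is standard is a weak homotopy equivalence.
\end{lemma}
\begin{proof}
We have $(f,g)=(f,1)\circ(\id,g)$ in $\BB K$, and $(\id,g)$ is an automorphism. By Lemma~\ref{lemma:rigid}, every functor $\BB K\to\A$ sends it to an identity. As $p$ is bijective on objects and full, it follows that $p^*\colon\Fun(\A,\A)\to\Fun(\BB K,\A)$ is an isomorphism of categories. This proves the first claim.

Now consider the composite
\[
\OO(\phi,\psi)\longrightarrow\Fun(\BB K,\BB L)\xrightarrow{\ p_*\ }\Fun(\BB K,\A)\cong\Fun(\A,\A).
\]
The first functor is a discrete fibration, and the second is a fibration in groupoids because $p$ is one. So the composite is a fibration in groupoids. For an object $x$ lying over $F$, the induced functor $\OO(\phi,\psi)_\E/x\to\E/F$ is therefore an equivalence of categories. Its target is contractible by Theorem~\ref{thm:coinitial}, and we conclude by Quillen's Theorem~A \cite{quillen}.
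\end{proof}

\begin{constr}
For $n\ge0$ we define a $2$-category $\PP_n$ with object set $\F$. We view the elements of $\F$ as homomorphisms to $\MM$, and let $\PP_n(\phi,\psi)$ be the Grothendieck construction of the contravariant functor
\[
\E\ni E\longmapsto\HH_\MM(S_E\times\Delta^n)(\phi,\psi).
\]
Thus its objects are the pairs $(E,x)$ with $x$ a $1$-cell of $\HH_\MM(S_E\times\Delta^n)$. A morphism $(E,x)\to(E',x')$ consists of $\sigma\colon E\Rightarrow E'$ and a $2$-cell $l\colon x\Rightarrow(\sigma_*\times\id)^*x'$.

The composite of $(E,x)\colon\phi\to\psi$ and $(E',y)\colon\psi\to\chi$ is $(E'E,y\circ x)$, where $x$ and $y$ are pulled back to $S_{E'}\times S_E\times\Delta^n$. Morphisms are composed horizontally in the same way; this makes sense because the horizontal composite of $\sigma'$ and $\sigma$ has the component $\sigma'_*\times\sigma_*$ at $*$. The $\PP_n$ form a simplicial object in strict $2$-categories with object set $\F$.
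\end{constr}

\begin{lemma}\label{lemma:normal}
There is a strict $2$-functor $\PP_0\to\OO$ which is the identity on objects and induces equivalences of categories $\PP_0(\phi,\psi)\to\OO(\phi,\psi)_\E$.
\end{lemma}
\begin{proof}
Let $E$ be standard and $S=S_E$. A continuous family of homomorphisms $\alpha\colon S\times K\to L$ defines a functor $\Phi_{E,\alpha}\colon\BB K\to\BB L$ by
\[
\Phi_{E,\alpha}(A)=E(A),\qquad\Phi_{E,\alpha}(f,g)=\big(E(f),\ (s,a)\mapsto\alpha_s(g(a))\big).
\]

\emph{Step 1: Every functor $\Phi$ with $p\Phi=Ep$ is isomorphic to some $\Phi_{E,\alpha}$.} Write $\Phi(f,g)=(E(f),c(f,g))$, and let $t_A\colon A\to*$ be the unique morphism. Conjugate $\Phi$ by the automorphisms $(\id,c(t_A,1))$ of the objects $E(A)$. Since $c(t_*,1)=1$, the resulting functor satisfies $c(t_A,1)=1$ for all $A$. The relation $(t_{A'},1)(f,1)=(t_A,1)$ then gives $c(f,1)=1$ for all $f$.

Define $\alpha_s(k)=c(\id_*,k)(s)$. By functoriality, each $\alpha_s$ is a homomorphism. Applying $\Phi$ to the relation
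\[
(f,g)\circ(a,1)=(f(a),1)\circ(\id_*,g(a))\qquad(a\in A)
\]
yields $c(f,g)(s,a)=\alpha_s(g(a))$. In particular, $(s,a)\mapsto\alpha_s(g(a))$ is continuous on $S\times I$ for every path $g\colon I\to K$. Now $K$ is a quotient of the disjoint union of its paths, and taking the product with the compact Hausdorff space $S$ preserves quotient maps. Hence $\alpha$ is continuous, and $\Phi=\Phi_{E,\alpha}$.

\emph{Step 2: Transformations $\theta\colon\Phi_{E,\alpha}\Rightarrow\Phi_{E',\alpha'}$.} Write $\theta_A=(\sigma_A,l_A)$, so that $\sigma\colon E\Rightarrow E'$. Naturality for $(t_A,1)$ shows that $l_A(s,a)=l(s)$, where $l=l_*$. Given this, naturality for all $(f,g)$ is equivalent to $\alpha'_{\sigma_*s}=l(s)\alpha_sl(s)^{-1}$.

\emph{Step 3: Transformations $\tau\colon\hat\psi\Phi_{E,\alpha}\Rightarrow\hat\phi$ correspond bijectively to continuous maps $m\colon S\to\MM$ satisfying \eqref{eq:one-cell}.} If $G$ is discrete, naturality for the morphisms $(a,1)$ says that $\tau_A=\tau_*$ for all $A$. Let $m$ be the constant map with this value. The remaining naturality conditions are then precisely \eqref{eq:one-cell}.

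If $G$ is not discrete, then $\tau_A$ is a continuous map $S\times A\times Q\to(A\times Q)\times G$. Write $\tau_*=(u,w)$ with $u\colon S\times Q\to Q$ and $w\colon S\times Q\to G$. Naturality for the morphisms $(a,1)$ says that
\begin{equation}\label{eq:tau}
\tau_A(s,a,q)=\big((a,u(s,q)),\,w(s,q)\big).
\end{equation}
Naturality for all $(f,g)$ then amounts to $w(s,q)\psi(\alpha_s(k))=\phi(k)w(s,q)$. By the exponential law, $(u,w)$ is the same as a continuous map $m\colon S\to\MM$, $m(s)=(u(s,-),w(s,-))$, and the last equation is \eqref{eq:one-cell}.

In both cases, if $\theta$ is as in Step~2 and $\tau'$ corresponds to $m'$, then $\tau'\circ\hat\psi\theta$ corresponds to $s\mapsto m'(\sigma_*s)\psi(l(s))$. Comparing with \eqref{eq:two-cell}, we see that Steps~2 and~3 define a fully faithful functor $\PP_0(\phi,\psi)\to\OO(\phi,\psi)_\E$. It is essentially surjective by Steps~1 and~3.

\emph{Step 4: Composition.} Identities are clearly preserved. We have $\Phi_{E',\beta}\Phi_{E,\alpha}=\Phi_{E'E,\gamma}$ with $\gamma_{(s',s)}=\beta_{s'}\alpha_s$. If $\tau$ and $\tau'$ correspond to $m$ and $n$, then $\tau\circ\tau'\Phi_{E,\alpha}$ corresponds to $(s',s)\mapsto m(s)n(s')$; this is clear for discrete $G$ and follows from \eqref{eq:tau} otherwise. Finally, let $(\sigma,l)$ and $(\sigma',l')$ be transformations out of $\Phi_{E,\alpha}$ and $\Phi_{E',\beta}$. Their horizontal composite lies over that of $\sigma$ and $\sigma'$, and its second component is $(s',s)\mapsto l'(s')\beta_{s'}(l(s))$. These are the composition laws of $\PP_0$.
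\end{proof}

Since $S_{\id}$ is a point, the cells lying over $E=\id$ form a copy of $\HH_\MM(\Delta^n)$, restricted to $\F$, inside $\PP_n$. Together with $G\subset\MM$, this gives the right hand one of the simplicial functors
\begin{equation}\label{eq:zigzag}
\nerve\PP_0\longrightarrow\diag\nerve\PP_\bullet\longleftarrow\Glo_\F.
\end{equation}
The left hand one is induced by the projections $\Delta^n\to\Delta^0$.

\begin{lemma}\label{lemma:zigzag}
Both functors in \eqref{eq:zigzag} induce weak equivalences on all mapping spaces.
\end{lemma}
\begin{proof}
For the left hand functor it suffices to show that each $j\colon\PP_0(\phi,\psi)\to\PP_n(\phi,\psi)$ is a homotopy equivalence. Restriction to a vertex $v$ of $\Delta^n$ defines a retraction $r$ of $j$. Choose a homotopy $H\colon I\times\Delta^n\to\Delta^n$ from the identity to the constant map at $v$, and give $I$ the Euclidean metric. Pulling back along
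\[
I\times S_E\times\Delta^n\longrightarrow S_E\times\Delta^n,\qquad(t,s,z)\longmapsto(s,H(t,z))
\]
defines an endofunctor $(E,x)\mapsto(I\otimes E(-),H^*x)$ of $\PP_n(\phi,\psi)$. The two endpoints of $I$ give natural transformations into it, one from the identity and one from $jr$. So $j$ is a homotopy equivalence.

For the right hand functor, put $Y(S)=\diag\nerve\big(\HH_\MM(S\times\Delta^\bullet)(\phi,\psi)\big)$. The functor $Y$ sends homotopies to simplicial homotopies, by means of the affine maps $\Delta^n\to I$ induced by the maps $[n]\to[1]$. Hence $Y(*)\to Y(S_E)$ is a weak equivalence for every $E$. By Thomason's homotopy colimit theorem \cite{thomason-hocolim}, the nerve of a Grothendieck construction is naturally weakly equivalent to the homotopy colimit of the nerves. The projections $S_E\to*$ therefore induce a weak equivalence
\[
\nerve\E\times Y(*)\longrightarrow\diag\nerve\PP_\bullet(\phi,\psi).
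\]
As $\E$ is contractible, its restriction to $\{\id\}\times Y(*)$ is a weak equivalence too.

It remains to consider the inclusion $\Glo_\F(\phi,\psi)\to Y(*)$, which is the identity if $G$ is discrete. Otherwise, the formula
\[
(t,(u,g))\longmapsto\big(q\mapsto(1-t)u(q)+tq,\ \ q\mapsto g((1-t)q)\big)
\]
defines a strong deformation retraction of $\MM$ onto $G$ that commutes with left and right multiplication by $G$. Applied to the entries $m$, it preserves the equations \eqref{eq:one-cell} and \eqref{eq:two-cell}. So it induces a simplicial deformation retraction of $Y(*)$ onto $\Glo_\F(\phi,\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An equivariant functor from $T_\phi$ to a poset takes the same value on $(A,m)$ as on $(A,1)$. For any two objects $A$ and $A'$ there is a morphism $x\colon A\to A'$ in $\BB K$, for instance one lying over a constant map, and it defines a morphism $(A,\hat\phi(x))\to(A',1)$. So the functor is constant, and $T_\phi$ is indecomposable. Theorem~\ref{thm:model} now provides the model structure and a Quillen equivalence to simplicial presheaves on $\nerve\OO$.

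By Lemmas~\ref{lemma:restrict}, \ref{lemma:normal}, and~\ref{lemma:zigzag}, the simplicial functors
\[
\nerve\OO\longleftarrow\nerve\PP_0\longrightarrow\diag\nerve\PP_\bullet\longleftarrow\Glo_\F
\]
are the identity on objects and weak equivalences on mapping spaces. Restriction along such a functor is a right Quillen equivalence for the projective model structures \cite[Proposition~A.3.3.8]{htt}, and it does not change the values of a presheaf. This completes the proof.
\end{proof}

For $G=1$, the zig-zag in this proof also establishes the formula \eqref{eq:intro} from the introduction.

\subsection{The $G$-global model structure}
Simplicial presheaves with the projective model structure present $\infty$-categories of presheaves \cite[Proposition~4.2.4.4]{htt}. Combining Theorem~\ref{thm:main} with Proposition~\ref{prop:orbit}(1), we get parts (1) and (2) of the theorem from the introduction.

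\begin{cor}\label{cor:global}
Let $G$ be a Lie group, and let $\F$ consist of all continuous homomorphisms from compact Lie groups to $G$. Then the $\F$-model structure on $M_G\text{-}\Cat$ presents the $\infty$-category of $G$-global spaces. In particular, $G\text{-}\Cat$ does so for every discrete group $G$. For $G=1$, the category $\Cat$ models global spaces for all compact Lie groups, with weak equivalences tested on the functors $\Fun(\BB K,-)$.\qed
\end{cor}

Part (3) is contained in the following comparison with \cite{lenz}.

\begin{prop}\label{prop:finite}
Let $G$ be discrete. For every homomorphism $\phi\colon H\to G$ with finite source there is a natural homotopy equivalence $\Fun(EH,\phi^*C)^H\to C^{\langle\phi\rangle}$. The identity of $G\text{-}\Cat$ is a left Quillen functor from the $G$-global model structure of \textup{\cite[Proposition~4.8]{lenz}} to the model structure of Corollary~\ref{cor:global}. If $\F$ is cut down to the homomorphisms with finite source, the two model structures have the same weak equivalences, and the identity is a Quillen equivalence.
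\end{prop}
\begin{proof}
Since $\BB H=\A\times BH$, we have $T_\phi=\A\times T^0_\phi$. Here $T^0_\phi$ is the groupoid with object set $G$ and one morphism $g\phi(h)\to g$ for each $(g,h)\in G\times H$. This is the $G$-category $EH\times_\phi G$ of \cite{lenz}, which corepresents $C\mapsto\Fun(EH,\phi^*C)^H$. Thus
\[
C^{\langle\phi\rangle}\cong\Fun\big(\A,\Fun(EH,\phi^*C)^H\big).
\]
As $\A$ has a terminal object, the inclusion of the constant functors has an adjoint and is therefore a homotopy equivalence. Moreover, $T^0_\phi$ is a retract of $T_\phi$, so the generating (acyclic) cofibrations of \cite[Proposition~4.8]{lenz} are retracts of ours. All claims follow.
\end{proof}

By the Elmendorf--Piacenza theorem \cite{elmendorf,piacenza}, presheaves on the category of orbits $G/K$, with $K$ ranging over a set of closed subgroups, model $G$-spaces with weak equivalences tested on the corresponding fixed points. So Proposition~\ref{prop:orbit}(2) yields the next corollary. For discrete $G$ its weak equivalences are those of \cite[Theorem~4.13]{lenz}, by Proposition~\ref{prop:finite}.

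\begin{cor}
Let $G$ be a Lie group, and let $\F$ consist of the inclusions of its compact subgroups. Then the $\F$-model structure on $M_G\text{-}\Cat$ models proper $G$-equivariant homotopy theory. In particular, if $G$ is compact it models the genuine homotopy theory of $G$-spaces.\qed
\end{cor}

\begin{rk}
Our test objects are uncountable. In contrast to the situation for finite groups in \cite{lenz}, we make no claim that filtered colimits are homotopical in the $\F$-model structure.
\end{rk}

Finally, one may ask whether a different choice of test categories would extend Theorem~\ref{thm:main} to all topological groups. If finite groups are to keep their usual test categories up to homotopy equivalence, this fails already for $G=1$ and compact metrizable groups.

\begin{prop}\label{prop:profinite}
Let $K=(\mathbb Z/2)^{\mathbb N}$ with the product topology, let $G=1$, and let $\F=\{1,\mathbb Z/2,K\}$. There is no small category $T$ with
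\[
\nerve\Fun(*,T)\simeq\Glo_\F(1,K)\qquad\text{and}\qquad\nerve\Fun(T,B\mathbb Z/2)\simeq\Glo_\F(K,\mathbb Z/2).
\]
\end{prop}
\begin{proof}
All singular simplices of $K$ are constant. The first equivalence thus forces $\nerve T$ to be connected with fundamental group the abstract group $K$. Functors from $T$ to a groupoid factor through the fundamental groupoid of $T$, so $\pi_0\nerve\Fun(T,B\mathbb Z/2)$ is the set of all abstract homomorphisms $K\to\mathbb Z/2$. This is the dual of an infinite dimensional $\mathbb F_2$-vector space, hence uncountable. But a continuous homomorphism $K\to\mathbb Z/2$ depends on only finitely many coordinates, so $\pi_0\Glo_\F(K,\mathbb Z/2)$ is countable.
\end{proof}

\end{document}
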